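\documentclass{article}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[a4paper, total={6in, 8in}]{geometry}

\title{Few Distinct Distances between Points and Lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\disc}{disc}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{pro}{Problem}

\begin{document}
\maketitle

\begin{abstract}
Sharir, Smorodinsky, Valculescu and de Zeeuw \cite{SSVZ} introduced the problem of estimating $D(m,n)$, the least number of distinct distances between $m$ points and $n$ lines in $\R^2$. The best known upper bound has been $\lceil n/2\rceil$, which comes from taking the lines to be parallel. We prove that $D(n,n)=O(n^{1-\eta})$ for an absolute constant $\eta>0$. The Guth--Katz theorem therefore has no analogue for distances between points and lines.

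We also treat sets of different sizes. We show that $D(m,n)=o(n)$ if and only if $n/\sqrt m\to\infty$, and that $D(m,n)=\Theta(\sqrt{mn})$ whenever $m\ge 2$ and $n\ge m^3$.
\end{abstract}

\section{Introduction}

The distance $\dist(p,\ell)$ from a point $p\in\R^2$ to a line $\ell$ is the least Euclidean distance from $p$ to a point of $\ell$. A set of points $P$ and a set of lines $L$ determine the distance set
\[
\Delta(P,L)=\{\dist(p,\ell): p\in P,\ \ell\in L\}.
\]
This paper is about how small this set can be. We write $D(m,n)$ for the minimum of $|\Delta(P,L)|$ over all $P$ and $L$ with $|P|=m$ and $|L|=n$.

A single point can be equidistant from any number of lines, so $D(1,n)=1$. For every $m$, a family of parallel lines\footnote{Take the lines $y=1,\dots,y=n$ and put all of the points on the line $y=(n+1)/2$. This example is from \cite{SSVZ}.} shows that $D(m,n)\le\lceil n/2\rceil$. For distances between pairs of points, Guth and Katz \cite{GK} proved that $n$ points always determine $\Omega(n/\log n)$ values, so in that setting a linear example is close to the best possible. One would like to know whether the same is true here.

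\begin{pro}\label{pro:balanced}
Must $n$ points and $n$ lines determine $n^{1-o(1)}$ distinct distances?
\end{pro}

\begin{pro}\label{pro:general}
For which $m$ and $n$ is $D(m,n)$ of order $n$, and what is its order in the remaining cases?
\end{pro}

The function $D(m,n)$ was introduced by Sharir, Smorodinsky, Valculescu and de Zeeuw \cite{SSVZ}, who proved that
\begin{equation}\label{SSVZbound}
D(m,n)=\Omega(m^{1/5}n^{3/5})\qquad\text{for } m^{1/2}\le n\le m^2.
\end{equation}
In particular $D(n,n)=\Omega(n^{4/5})$. They also identified an obstacle to applying the method of Guth and Katz: different pairs of lines may correspond to the same line in the space of rigid motions. To our knowledge, no configuration with $o(n)$ distances has been given, apart from the case $m=1$.

Our first theorem answers Problem \ref{pro:balanced} in the negative.

\begin{thm}\label{main}
There is an absolute constant $0<c<1/2$ such that, whenever $n\ge\sqrt m$,
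\[
D(m,n)\le 2n\left(\frac{\sqrt m}{n}\right)^{c}.
\]
In particular, $D(n,n)\le 2n^{1-c/2}$ for every $n$.
\end{thm}

The lower bound \eqref{SSVZbound} can be written as $\Omega(n(\sqrt m/n)^{2/5})$, so the two bounds have the same form and differ in the exponent. Theorem \ref{main} also allows us to answer the first half of Problem \ref{pro:general}.

\begin{thm}\label{threshold}
If $n\le\sqrt m$, then $D(m,n)=\lceil n/2\rceil$. Along any sequence of pairs $(m,n)$, we have $D(m,n)/n\to0$ if and only if $n/\sqrt m\to\infty$.
\end{thm}

We answer the second half when there are many more lines than points.

\begin{thm}\label{many}
If $m\ge2$ and $n\ge m^3$, then $D(m,n)=\Theta(\sqrt{mn})$.
\end{thm}

The corresponding statement for two sets of points is due to Elekes \cite{Egrid} (upper bound) and Mathialagan \cite{M} (lower bound). Propositions \ref{prop:upper} and \ref{prop:lower} below give the two halves of Theorem \ref{many} in wider ranges. The theorem cannot be extended to all $n\ge m$, since Theorem \ref{main} gives $D(m,n)\le 2m^{-c^2}\sqrt{mn}$ for $m\le n\le m^{1+c}$.

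We do not determine the correct exponent for $\sqrt m<n<m^3$, and this part of Problem \ref{pro:general} remains open. The value of $c$ given by our proof is very small, and we have not tried to optimise it.

\subsection{Notation}
For positive quantities $X$ and $Y$, we write $X\ll Y$, $Y\gg X$, $X=O(Y)$ or $Y=\Omega(X)$ when $X/Y$ is bounded above by an absolute constant. We write $X=\Theta(Y)$ when $X\ll Y\ll X$. The ring of integers of a number field $F$ is $\cO_F$, and $\disc F$ is the absolute value of its discriminant.

\section{Connection with the unit distance problem}

Suppose that $|\Delta(P,L)|=t$. At most two lines in a given direction lie at a given distance from a given point, so $L$ has at most $2t$ lines in each direction. To make $t$ much smaller than $|L|$, we therefore need many directions, and they must produce largely the same distances. The difficulty lies in the denominator of the formula
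\begin{equation}\label{distance}
\dist\big((x_0,y_0),\{ax+by=s\}\big)=\frac{|ax_0+by_0-s|}{\sqrt{a^2+b^2}},
\end{equation}
which usually changes with the direction. We avoid it by taking all of the normal vectors $(a,b)$ on one circle.

For finite sets $U\subset\R^2$ and $A,B\subset\R$, define
\[
U\cdot(A\times A)-B=\{ax+by-s:(a,b)\in U,\ x,y\in A,\ s\in B\}.
\]
If $U$ lies on a circle centred at the origin, then this set controls the distances between $|A|^2$ points and at least $|U||B|/2$ lines. We want it to be not much larger than $B$, while $U$ is large. Theorem \ref{main} will be deduced from the following statement.

\begin{thm}\label{dot}
There is an absolute constant $R>2$ such that the following holds with $c=\frac{\log 2}{2\log R}$. Whenever $n\ge R\sqrt m$, there are finite sets $A,B\subset\R$ and a finite subset $U$ of a circle centred at the origin such that
\[
|A|\ge\sqrt m,\qquad |U||B|\ge 2n,\qquad |U\cdot(A\times A)-B|\le 2n\left(\frac{\sqrt m}{n}\right)^c.
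\]
\end{thm}

The sets $U$ that we need come from the counterexample to the Erd\H{o}s unit distance conjecture, which was found by an internal model at OpenAI and is presented in \cite{Remarks}. That construction produces a fixed circle on which the number of points of $\cO_F\times\cO_F$ grows exponentially with the degree of $F$, as $F$ runs through a suitable family of totally real fields. For $A$ and $B$ we take boxes in $\cO_F$, as in the work of Bloom, Sawin, Schildkraut and Zhelezov \cite{BSSZ} on the sum-product problem and of Pohoata \cite{P} on the Elekes--R\'onyai problem.

The lower bound in Theorem \ref{many} uses two standard tools, from \cite{ST} and \cite{Sz} respectively.

\begin{thm}[Szemer\'edi, Trotter]\label{ST}
The number of incidences between $M$ points and $N$ lines in $\R^2$ is $O\big((MN)^{2/3}+M+N\big)$.
\end{thm}

\begin{thm}[Sz\'ekely]\label{crossing}
Let $G$ be a loopless multigraph with $v$ vertices and $e$ edges, in which any two vertices are joined by at most $k$ edges. If $e\ge 5kv$, then the crossing number of $G$ is $\Omega\big(e^3/(kv^2)\big)$.
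\end{thm}

\section{Proof of Theorem \ref{main}}

We first collect three known facts about number fields, then prove Theorem \ref{dot}, and finally pass to points and lines. Throughout this section $\rho=506$, so that $\rho^2\ge 3\cdot5\cdot7\cdot11\cdot13\cdot17$.

\begin{thm}[see \cite{Remarks}]\label{tower}
For every $f\in\{1,2,4,8,\dots\}$ there is a totally real field $F\subset\R$ of degree $f$ such that $\disc F\le\rho^{2f}$ and the prime $101$ splits completely in $F$.
\end{thm}

More precisely, the proof of \cite[Theorem 1.1]{Remarks} considers the maximal totally real pro-$2$ extension of $\Q$ which is unramified outside $\{3,5,7,11,13,17\}$ and in which $101$ splits completely. It is shown there, using the Golod--Shafarevich theorem, that this extension is infinite, and that its finite subextensions satisfy the stated discriminant bound. Every power of two occurs as a degree because an infinite pro-$2$ group has open subgroups of every such index, as was noted in \cite[Lemma 7.1]{BSSZ}.

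The next lemma is a form of \cite[Lemma 2.2]{Remarks}, where the pigeonhole argument is traced to \cite{EV}. We include the proof in order to have the statement in the shape that we need. The important point is that $q$ does not depend on the field.

\begin{lem}\label{circle}
For every positive integer $M$ there is a positive integer $q$ such that, for every field $F$ as in Theorem \ref{tower}, the equation $a^2+b^2=q^2$ has at least $M^f$ solutions with $a,b\in\cO_F$.
\end{lem}

\begin{proof}
Let $K=F(i)$ and let $h$ be its class number. The order $\cO_F[i]$ shows that $\disc K\le 4^f(\disc F)^2\le(4\rho^4)^f$. By Minkowski's bound, every ideal class contains an integral ideal of norm at most $\sqrt{\disc K}$. The number of non-zero integral ideals of norm at most $T$ is at most $T^2\zeta_K(2)\le T^2\zeta(2)^{2f}$. Since $\zeta(2)^2<3$, it follows that $h\le(12\rho^4)^f$. Put
\[
k=12\rho^4M,\qquad q=2\cdot101^k.
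\]

The prime $101$ splits completely in both $F$ and $\Q(i)$, and hence in $K$. Thus $101\cO_K=\prod_{j=1}^f\fp_j\overline{\fp}_j$, where the $2f$ prime ideals are distinct and the bar denotes complex conjugation. For $e\in\{0,1,\dots,k\}^f$, let $\fa_e=\prod_j\fp_j^{e_j}$. There is a set $E$ of at least $(k+1)^f/h\ge M^f$ vectors $e$ whose ideals $\fa_e$ lie in a single class.

Fix $e'\in E$. For each $e\in E$, choose a generator $\alpha_e$ of $\fa_e\fa_{e'}^{-1}$ and set $u_e=\alpha_e/\overline{\alpha}_e$. Then $u_e\overline{u}_e=1$. The valuation of $u_e$ is $e_j-e_j'$ at $\fp_j$, is $e_j'-e_j$ at $\overline{\fp}_j$, and is zero at every other prime. Therefore the numbers $u_e$ are distinct, and $101^ku_e\in\cO_K$. The numbers
\[
a=101^k(u_e+\overline{u}_e),\qquad b=-i\cdot101^k(u_e-\overline{u}_e)
\]
are real algebraic integers in $K$, so they lie in $\cO_F$. They satisfy $a+ib=qu_e$, and so each $e\in E$ gives a different solution of $a^2+b^2=q^2$.
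\end{proof}

For a totally real field $F$ of degree $f$, define
\[
B_F(X)=\{x\in\cO_F:|\sigma(x)|\le X\text{ for every embedding }\sigma:F\to\R\}.
\]
The following estimate is \cite[Lemma 3.3]{BSSZ}; a proof is also given in \cite[Section 3]{P}.

\begin{lem}\label{box}
For every $X\ge1$, we have $X^f(\disc F)^{-1/2}\le|B_F(X)|\le(2X+1)^f$.
\end{lem}

For our fields, the two sides of this estimate differ by a factor of at most $(3\rho)^f$. Lemma \ref{circle} lets us outweigh any such loss by increasing $M$.

\begin{proof}[Proof of Theorem \ref{dot}]
Let $M=10\rho$, let $q$ be given by Lemma \ref{circle}, and put $R=2qM$. Suppose that $n\ge R\sqrt m$. Let $f\in\{1,2,4,\dots\}$ be as large as possible subject to $R^f\le n/\sqrt m$. Then $R^{2f}>n/\sqrt m$. Since $R^{2c}=2$, this gives
\begin{equation}\label{degree}
2^{-f}\le\left(\frac{\sqrt m}{n}\right)^c.
\end{equation}
Let $F$ be a field of degree $f$ from Theorem \ref{tower}. Set
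\[
X=\rho\, m^{1/(2f)},\qquad Y=\frac{\rho\,(2n)^{1/f}}{M}.
\]
We have $X\ge1$, and the choice of $f$ ensures that
\begin{equation}\label{XY}
\frac YX=\frac1M\left(\frac{2n}{\sqrt m}\right)^{1/f}\ge\frac RM=2q.
\end{equation}
In particular $Y\ge1$. Our three sets are
\[
A=B_F(X),\qquad B=B_F(Y),\qquad U=\{(a,b)\in\cO_F\times\cO_F:a^2+b^2=q^2\}.
\]
If $(a,b)\in U$ and $\sigma$ is an embedding of $F$, then $\sigma(a)$ and $\sigma(b)$ are real numbers whose squares add up to $q^2$. Hence $U\subseteq B_F(q)\times B_F(q)$, and $U$ is finite. Lemmas \ref{circle} and \ref{box} give
\[
|A|\ge(X/\rho)^f=\sqrt m,\qquad |U||B|\ge M^f(Y/\rho)^f=2n.
\]

Now let $(a,b)\in U$, $x,y\in A$ and $s\in B$. The number $ax+by-s$ lies in $\cO_F$, and by \eqref{XY} every embedding $\sigma$ satisfies
\[
|\sigma(ax+by-s)|\le 2qX+Y\le2Y.
\]
Thus $U\cdot(A\times A)-B\subseteq B_F(2Y)$. Applying Lemma \ref{box} once more, we obtain
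\[
|U\cdot(A\times A)-B|\le(4Y+1)^f\le(5Y)^f=2n\left(\frac{5\rho}{M}\right)^f=2n\cdot2^{-f}.
\]
The required bound now follows from \eqref{degree}.
\end{proof}

It remains to turn these sets into points and lines.

\begin{proof}[Proof of Theorem \ref{main}]
Let $R$ and $c$ be as in Theorem \ref{dot}, and note that $0<c<1/2$ because $R>2$. If $\sqrt m\le n<R\sqrt m$, then $2(\sqrt m/n)^c\ge 2R^{-c}>1$, and the bound $D(m,n)\le\lceil n/2\rceil$ is enough.

Suppose that $n\ge R\sqrt m$. Take $A$, $B$ and $U$ from Theorem \ref{dot}, and let $q$ be the radius of the circle containing $U$. Let $P$ consist of any $m$ points of $A\times A$. Consider the lines
\[
\{(x,y)\in\R^2:ax+by=s\},\qquad (a,b)\in U,\quad s\in B.
\]
Two triples $(a,b,s)$ define the same line only if they are proportional. All vectors in $U$ have the same length, so the factor of proportionality must be $\pm1$. There are therefore at least $|U||B|/2\ge n$ different lines, and we let $L$ consist of any $n$ of them. By \eqref{distance}, every element of $\Delta(P,L)$ equals $|z|/q$ for some $z\in U\cdot(A\times A)-B$. Hence $|\Delta(P,L)|\le 2n(\sqrt m/n)^c$.
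\end{proof}

\section{Proof of Theorem \ref{threshold}}

Let $P$ be a set of $m$ points, let $L$ be a set of $n$ lines, and put $t=|\Delta(P,L)|$. If all of the lines are parallel, then $n\le2t$. Otherwise, $L$ contains two lines which cross. At most four points of the plane have prescribed distances to these two lines, and so $m\le4t^2$. We conclude that
\begin{equation}\label{easy}
D(m,n)\ge\tfrac12\min\{n,\sqrt m\}.
\end{equation}

When $n\le\sqrt m$, this gives $D(m,n)\ge\lceil n/2\rceil$, which matches the example with parallel lines. Dividing \eqref{easy} by $n$ shows that $D(m,n)/n\to0$ forces $\sqrt m/n\to0$. The converse follows from Theorem \ref{main}. \qed

\section{Configurations with many lines}

When the points are collinear, only one coordinate of each normal vector appears in the numerator of \eqref{distance}. The other coordinate is then free, and can be used to make the denominator constant. Applying this to Elekes's grid example for the Szemer\'edi--Trotter theorem \cite{Esurvey} gives the following bound.

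\begin{prop}\label{prop:upper}
If $n\ge m$, then $D(m,n)\le4\sqrt{mn}$.
\end{prop}

\begin{proof}
Let $k=\lceil\sqrt{n/m}\,\rceil$, so that $k\le2\sqrt{n/m}$. Take $P=\{(1,0),(2,0),\dots,(m,0)\}$, and consider the lines
\[
ax+\sqrt{4k^2-a^2}\,y+s=0,\qquad a\in\{1,\dots,k\},\quad s\in\{1,\dots,km\}.
\]
Their normal vectors all have length $2k$ and lie in the open first quadrant, so these are $k^2m\ge n$ different lines. The distance from $(j,0)$ to such a line is $(aj+s)/(2k)$, and $aj+s$ is an integer between $1$ and $2km$. Any $n$ of the lines therefore determine at most $2km\le4\sqrt{mn}$ distances with $P$.
\end{proof}

For the matching lower bound we use Sz\'ekely's crossing number method \cite{Sz}, which was adapted to points and lines in \cite{SSVZ} to prove \eqref{SSVZbound}. We carry that argument past $n=m^2$, as Mathialagan \cite{M} did for two sets of points of very different sizes. For large $m$ and $n>m^5\log^4m$, the bound $\Omega(\sqrt{mn})$ can already be read off from the tangency estimates in \cite[Section 3.2]{SSVZ}.

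\begin{prop}\label{prop:lower}
If $m\ge2$ and $n\ge m^2$, then $D(m,n)\gg\min\{\sqrt{mn},\,m^{1/5}n^{3/5}\}$.
\end{prop}

\begin{proof}
Let $|P|=m$, $|L|=n$ and $t=|\Delta(P,L)|$. For an integer $k\ge2$, let $I_k$ be the number of incidences between $P$ and the set of all lines containing at least $k$ points of $P$. There is an absolute constant $C\ge1$ such that
\begin{equation}\label{rich}
I_k\le C\left(\frac{m^2}{k^2}+m\right).
\end{equation}
Indeed, there are at most $I_k/k$ such lines, so Theorem \ref{ST} gives $I_k\ll(mI_k/k)^{2/3}+m+I_k/k$. This implies \eqref{rich} once $k$ exceeds an absolute constant, and for smaller $k$ we use $I_k\le m(m-1)$. We may assume that $t\le n/(16C)$, since otherwise $t\gg n\ge\sqrt{mn}$.

Rotate the plane so that no line of $L$ is vertical, and write $u(\theta)=(\cos\theta,\sin\theta)$. Each line of $L$ has the form $\{z:z\cdot u(\theta)=s\}$ for a unique pair $(\theta,s)\in(0,\pi)\times\R$. Let $V$ be the set of these $n$ pairs. For $p\in P$ and a real number $\delta$ with $|\delta|\in\Delta(P,L)$, consider the curve
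\[
\gamma_{p,\delta}=\{(\theta,\ p\cdot u(\theta)+\delta):0<\theta<\pi\}.
\]
For each $p$ there are at most $2t$ such curves. They are pairwise disjoint and together they cover $V$. If $p\neq p'$, then $\gamma_{p,\delta}$ and $\gamma_{p',\delta'}$ meet at most twice, since the line $\{z:(p-p')\cdot z=\delta'-\delta\}$ meets the unit circle at most twice. Using just two points of $P$, we already obtain
\begin{equation}\label{two}
n\le2(2t)^2.
\end{equation}

Draw a multigraph on $V$ by joining consecutive points of $V$ along each curve. It has at least $m(n-2t)\ge7mn/8$ edges. There are at most $2mt$ curves, so its crossing number is at most $4m^2t^2$.

Suppose that an edge on $\gamma_{p,\delta}$ joins $(\theta,s)$ to $(\theta',s')$, where $\theta<\theta'$. Then $p$ lies on the line
\[
\beta=\{z\in\R^2:z\cdot(u(\theta)-u(\theta'))=s-s'\},
\]
which we call the bisector of the edge. It depends only on the two endpoints. Each point of $P$ contributes at most one edge between these endpoints, so they are joined by at most $|\beta\cap P|$ edges.

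The line $\beta$ is parallel to $u((\theta+\theta')/2)$, and so it determines the midpoint of the interval $(\theta,\theta')$. Different edges on one curve correspond to disjoint open intervals. Hence each curve has at most one edge with a given bisector, and at most $2t|\beta\cap P|$ edges in total have bisector $\beta$.

Set
\[
k=\max\left\{2,\left\lceil\sqrt{16Ctm/n}\,\right\rceil\right\},
\]
and delete every edge whose bisector contains at least $k$ points of $P$. By \eqref{rich}, the number of deleted edges is at most
\[
2tI_k\le\frac{2Ctm^2}{k^2}+2Ctm\le\frac{mn}{8}+\frac{mn}{8}.
\]
At least $mn/2$ edges remain, and fewer than $k$ of them join any two vertices.

Suppose first that $k>m/10$. If $k=2$, then $m<20$, and \eqref{two} gives $t\gg\sqrt{mn}$. If $k>2$, then $\sqrt{tm/n}\gg k\gg m$, so $t\gg mn\ge\sqrt{mn}$.

Suppose now that $k\le m/10$. Then $mn/2\ge5kn$, and Theorem \ref{crossing} gives
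\[
m^2t^2\gg\frac{(mn)^3}{kn^2},\qquad\text{that is,}\qquad kt^2\gg mn.
\]
If $k=2$, this says that $t\gg\sqrt{mn}$. If $k>2$, then $k\ll\sqrt{tm/n}$, and we get $t^{5/2}\gg m^{1/2}n^{3/2}$. This rearranges to $t\gg m^{1/5}n^{3/5}$.
\end{proof}

When $n\ge m^3$ we have $m^{1/5}n^{3/5}\ge\sqrt{mn}$, so Propositions \ref{prop:upper} and \ref{prop:lower} together prove Theorem \ref{many}.

\end{document}
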